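\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Representation of $(F_4)$ filtrations by independent uniform variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
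	Rzeszut and Trojan showed that, on a discrete probability space, every martingale with respect to a biparameter
	$(F_4)$ filtration has a copy in the canonical filtration of a product space. We give a short proof of their theorem:
	each step of the filtration is encoded by one uniform variable, and $(F_4)$ makes these variables independent.
	The argument also shows that discreteness is not needed.
\end{abstract}

\maketitle

\section{Introduction}
Fix a probability space $(\Omega, \calF, \PP)$ and a grid $I = \{1, \ldots, N\} \times \{1, \ldots, M\}$. By a
\emph{biparameter filtration} we mean a family $(\calF_{i,j} : (i,j) \in I)$ of sub-$\sigma$-fields of $\calF$ which
increases in each index. It satisfies the condition of Cairoli and Walsh \cite{CW} if
\begin{equation}
	\tag{$F_4$}
	\label{eq:F4}
	\EE\big(\EE(f \mid \calF_{i,j}) \mid \calF_{i',j'}\big) = \EE\big(f \mid \calF_{\min(i,i'), \min(j,j')}\big)
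\end{equation}
for all indices and all integrable $f$. A \emph{martingale} is a family of the form $f_{i,j} = \EE(f \mid \calF_{i,j})$,
where $f$ may take values in a separable Banach space.

The basic example is a product of probability spaces indexed by $I$. We need only the cube
\[
	S = [0,1)^I
\]
with its Borel $\sigma$-field $\calS$ and Lebesgue measure $\mu$. Its \emph{canonical} filtration is
\[
	\calG_{i,j} = \sigma\big(x_{k,l} : k \leq i,\ l \leq j\big).
\]

For $M = 1$, where \eqref{eq:F4} is automatic, Montgomery-Smith \cite{MS} proved that each martingale has the same
distribution as a martingale for the canonical filtration of a cube. His construction depends on the martingale. For
discrete $\Omega$, Rzeszut and Trojan \cite[Theorem 2]{RT} (see also \cite{RT2}) treated two parameters, and obtained a
product space and a map from it to $\Omega$ which serve all martingales at once. Our purpose is to give a simpler proof
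of their theorem. We state it with every factor of the product equal to $[0,1)$.

\begin{maintheorem}
	\label{thm:A}
	Let $(\calF_{i,j} : (i,j) \in I)$ be an \eqref{eq:F4}-filtration in a discrete probability space. There is a measure
	preserving map $\pi: (S, \calS, \mu) \to (\Omega, \calF_{N,M}, \PP)$ such that
	\begin{equation}
		\label{eq:main}
		\EE(f \circ \pi \mid \calG_{i,j}) = \EE(f \mid \calF_{i,j}) \circ \pi \qquad \text{a.e.}
	\end{equation}
	for all $(i,j) \in I$ and all integrable $\calF_{N,M}$-measurable $f$. In particular, for every martingale
	$(f_{i,j})$, the family $(f_{i,j} \circ \pi)$ is a martingale with respect to the canonical filtration and has the
	same joint distribution as $(f_{i,j})$.
\end{maintheorem}

The proof in \cite{RT} starts from the product space. At each site $(i,j)$ it selects a random atom of $\calF_{i,j}$
inside every atom of
\[
	\calF_{i,j}^- = \calF_{i-1,j} \vee \calF_{i,j-1}.
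\]
One double induction shows that the selected atoms fit together, and a second one evaluates a product of conditional
probabilities. This makes the map adapted and measure preserving, which does not by itself imply the martingale property.

We keep the idea from \cite{RT} that the coordinate $(i,j)$ should record what $\calF_{i,j}$ adds to $\calF_{i,j}^-$,
but we go in the opposite direction. We start from a point of $\Omega$ and \emph{encode} it by uniform variables
$U_{i,j}$. Then there are no atoms to fit together and no probabilities of atoms to compute. Condition \eqref{eq:F4} is
used once, to see that the $U_{i,j}$ are independent, and the martingale property follows from two inclusions of
$\sigma$-fields.

The tools are classical. The encoding is Rosenblatt's transformation \cite{Ros} in its randomized form, see \cite{Rus},
and \cite{CM} for a recent study. Adding independent randomness in order to immerse a filtration in one of product type
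is a standard device in one parameter, see \cite{ES}. Reading the grid row by row is familiar from the theory of strong
martingales, see \cite{Weisz}. A related factorization of probabilities underlies the lattice conditional independence
models of statistics \cite{AP, CMSW}. Our contribution is to combine these ideas into a proof of Theorem~\ref{thm:A}.

Atoms play no role in the two parameter part of the argument, so we also obtain the following extension.

\begin{maintheorem}
	\label{thm:B}
	Let $(\calF_{i,j} : (i,j) \in I)$ be an \eqref{eq:F4}-filtration in an arbitrary probability space. Every martingale
	has the same joint distribution as a martingale with respect to the canonical filtration of $S$. If all $\calF_{i,j}$
	are countably generated, then one linear map produces these copies for all martingales.
\end{maintheorem}

The case of non-discrete spaces was left open in \cite{RT}, and it is raised again in \cite[Section 5]{Rz} in connection
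with the Davis inequality. Sections \ref{sec:one} and \ref{sec:two} contain the complete proof of Theorem \ref{thm:A}.
Section \ref{sec:app} is needed only for Theorem \ref{thm:B}.

\subsection*{Notation}
The $\sigma$-fields $\calF_{i,0}$ and $\calF_{0,j}$ are trivial. The interval $[0,1)$ carries its Borel $\sigma$-field
$\mathcal{L}$ and Lebesgue measure $|\cdot|$. Sets, functions and $\sigma$-fields on $\Omega$ are identified with their
lifts to products having $\Omega$ as a factor, and such products carry the product measure. In the discrete case we
discard the null atoms of $\calF_{N,M}$ and collapse each remaining atom to a point. Thus $\Omega$ is countable, its
points have positive mass, and $\calF_{N,M}$ contains all its subsets.

\section{One parameter case}
\label{sec:one}
All we need from the one parameter setting is a single step of a filtration.

\begin{lemma}
	\label{lem:step}
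	Let $\calA \subset \calB$ be $\sigma$-fields in a discrete probability space. There is a
	$\calB \otimes \mathcal{L}$-measurable function $u: \Omega \times [0,1) \to [0,1)$ such that
	\begin{enumerate}
		\item[(a)] $u$ is uniformly distributed and independent of $\calA$;
		\item[(b)] $\calB \subset \calA \vee \sigma(u)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For each atom $A$ of $\calA$, cut $[0,1)$ into consecutive half-open intervals $J_B$ of length $\PP(B \mid A)$, one
	for each atom $B \subset A$ of $\calB$. For $\omega \in B$, let $u(\omega, \cdot)$ be the increasing affine map of
	$[0,1)$ onto $J_B$. Given $A$, the variable $u$ falls in $J_B$ with probability $|J_B|$ and is then uniform on $J_B$.
	This proves (a). Since $B = A \cap \{u \in J_B\}$, we have (b).
\end{proof}

\section{Two parameter case}
\label{sec:two}
Condition \eqref{eq:F4} enters only through the next lemma, which holds in any probability space.

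\begin{lemma}
	\label{lem:prod}
	Assume \eqref{eq:F4}. If each $g_{i,j} \geq 0$ is $\calF_{i,j}$-measurable and $\EE(g_{i,j} \mid \calF_{i,j}^-)$ is
	a finite constant $c_{i,j}$, then
	\[
		\EE \prod_{(i,j) \in I} g_{i,j} = \prod_{(i,j) \in I} c_{i,j}.
	\]
\end{lemma}
\begin{proof}
	Order the factors lexicographically. Those preceding $g_{i,j}$ have product $ab$, where $a = \prod_{k < i} \prod_l g_{k,l}$
	is $\calF_{i-1,M}$-measurable and $b = \prod_{l < j} g_{i,l}$ is $\calF_{i,j-1}$-measurable. By \eqref{eq:F4},
	$a' = \EE(a \mid \calF_{i,j})$ is $\calF_{i-1,j}$-measurable, so $a'b$ is $\calF_{i,j}^-$-measurable. As $b$ and
	$g_{i,j}$ are $\calF_{i,j}$-measurable,
	\[
		\EE(a b g_{i,j}) = \EE(a' b g_{i,j}) = c_{i,j} \, \EE(a' b) = c_{i,j} \, \EE(a b).
	\]
	Hence the factors can be removed one at a time, starting from the last.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
	Let $u_{i,j}$ be given by Lemma \ref{lem:step} for the pair $\calF_{i,j}^- \subset \calF_{i,j}$, and define
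	$U: \Omega \times S \to S$ by
	\[
		U_{i,j}(\omega, v) = u_{i,j}(\omega, v_{i,j}).
	\]
	Given Borel sets $D_{i,j} \subset [0,1)$, put $g_{i,j}(\omega) = |\{t : u_{i,j}(\omega, t) \in D_{i,j}\}|$. This
	function is $\calF_{i,j}$-measurable, and (a) says that $\EE(g_{i,j} \mid \calF_{i,j}^-) = |D_{i,j}|$. By Fubini's
	theorem and Lemma \ref{lem:prod},
	\[
		(\PP \otimes \mu)\Big(U \in \prod D_{i,j}\Big) = \EE \prod g_{i,j} = \prod |D_{i,j}|.
	\]
	Thus $U$ has distribution $\mu$.

	Next, the $\sigma$-fields $\calU_{i,j} = U^{-1}(\calG_{i,j})$ satisfy
	\begin{equation}
		\label{eq:incl}
		\calF_{i,j} \subset \calU_{i,j} \subset \calF_{i,j} \otimes \calS.
	\end{equation}
	The second inclusion holds by construction. The first follows by induction on $i+j$, because (b) gives
	$\calF_{i,j} \subset \calF_{i-1,j} \vee \calF_{i,j-1} \vee \sigma(U_{i,j})$. For an integrable function $f$ on
	$\Omega$, conditioning on either of the outer $\sigma$-fields in \eqref{eq:incl} gives the same result. Therefore
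	\begin{equation}
		\label{eq:cond}
		\EE(f \mid \calU_{i,j}) = \EE(f \mid \calF_{i,j}).
	\end{equation}

	Finally, by \eqref{eq:incl} with $(i,j) = (N,M)$, the point $\omega$ is a measurable function of $U$, say
	$\omega = \pi(U(\omega, v))$. Since $U$ has distribution $\mu$, the map $\pi$ preserves measure, and
	\[
		\EE(f \circ \pi \mid \calG_{i,j}) \circ U = \EE(f \mid \calU_{i,j}) = \EE(f \mid \calF_{i,j})
		= \EE(f \mid \calF_{i,j}) \circ \pi \circ U
	\]
	almost surely, which is \eqref{eq:main}. For the last assertion take $f = f_{N,M}$.
\end{proof}

\begin{remark}
	The further properties of the construction used in \cite{RT} are also available. Let $J_{i,j}(\omega)$ be the range
	of $u_{i,j}(\omega, \cdot)$, so that $\pi = \omega$ on the box $\prod J_{i,j}(\omega)$. These boxes cover $S$: for
	$x \in S$, apply Lemma \ref{lem:prod} to
	$g_{i,j} = |J_{i,j}|^{-1} \mathbf{1}_{\{x_{i,j} \in J_{i,j}\}}$, for which $c_{i,j} = 1$. Hence $U$ is onto, and
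	\eqref{eq:incl} gives $\pi^{-1}(\calF_{i,j}) \subset \calG_{i,j}$ without exceptional null sets. If $\Omega$ is
	finite, then finitely many intervals occur, so each factor $[0,1)$ can be collapsed to a finite probability space.
	Since \eqref{eq:incl} passes to joins, \eqref{eq:main} also holds for $\calF_{i,j}^-$ and
	$\calG_{i-1,j} \vee \calG_{i,j-1}$.
\end{remark}

\section{Applications to non-atomic filtrations}
\label{sec:app}
To extend Lemma \ref{lem:step} we use the distributional transform \cite[Proposition 2.1]{Rus}: if a real random variable
$\xi$ has distribution function $F$, and $V$ is uniform on $[0,1)$ and independent of $\xi$, then
$W = (1-V) F(\xi-) + V F(\xi)$ is uniform, and $\xi = F^{-1}(W)$ almost surely. Here
$F^{-1}(w) = \inf\{y : F(y) \geq w\}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
	Suppose that $\calA \subset \calB$ and that $\calB$ is countably generated, so $\calB = \sigma(\xi)$ for a real random
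	variable $\xi$. Let $F_\omega$ be a regular conditional distribution function of $\xi$ given $\calA$, and set
	\[
		u(\omega, t) = (1-t) F_\omega(\xi(\omega)-) + t F_\omega(\xi(\omega)).
	\]
	This function is $\calB \otimes \mathcal{L}$-measurable. Applying the distributional transform conditionally on
	$\calA$, we see that $u$ is uniform given $\calA$, and that $\xi = F_\omega^{-1}(u)$ almost surely. The map
	$(\omega, w) \mapsto F_\omega^{-1}(w)$ is $\calA \otimes \mathcal{L}$-measurable. After redefining $u$ as $0$ on the
	null set $\{u = 1\}$, we obtain Lemma \ref{lem:step}, with (b) valid modulo null sets.

	If all $\calF_{i,j}$ are countably generated, the proof of Theorem \ref{thm:A} now applies up to and including
	\eqref{eq:cond}, the first inclusion in \eqref{eq:incl} being understood modulo null sets. So for any martingale,
	\[
		f_{i,j} = \EE(f_{N,M} \mid \calU_{i,j}) = \tilde{f}_{i,j} \circ U,
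	\]
	where $\tilde{f}_{i,j}$ is $\calG_{i,j}$-measurable and unique up to null sets. Since $U$ has distribution $\mu$, the
	family $(\tilde{f}_{i,j})$ is a martingale for the canonical filtration with the same joint distribution as
	$(f_{i,j})$. By uniqueness it depends linearly on $(f_{i,j})$.

	In the general case fix the martingale. Start with the constant $1$ and the indicators of countably many sets
	generating $\sigma(f_{N,M})$. Close this family under products and under the operators
	$\EE(\,\cdot \mid \calF_{i,j})$, choosing one bounded version each time. The result is a countable family $\calR$.
	Let $\calC_{i,j}$ be generated by the $\calF_{i,j}$-measurable members of $\calR$. This is a filtration of countably
	generated $\sigma$-fields, $\calC_{N,M} = \sigma(\calR)$, and
	\[
		\EE(g \mid \calC_{i,j}) = \EE(g \mid \calF_{i,j})
	\]
	for $g \in \calR$. By the monotone class theorem and approximation by simple functions, the identity extends to all
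	integrable $\calC_{N,M}$-measurable $g$. Hence $(\calC_{i,j})$ satisfies \eqref{eq:F4} and $(f_{i,j})$ is a
	martingale with respect to it, so the previous case applies.
\end{proof}

\begin{remark}
	Averaging over dyadic intervals of length $2^{-n}$ in every coordinate of $S$ commutes with each
	$\EE(\,\cdot \mid \calG_{i,j})$. So for $1 \leq p < \infty$, every $L^p$ martingale of an \eqref{eq:F4}-filtration has
	a copy which is an $L^p$ limit of canonical martingales on finite product spaces. This is the reduction to the
	discrete case which motivated \cite[Conjecture 1.2]{RT}. The conjecture itself asks for an approximation on the
	original space, and we do not address it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
S.A. Andersson and M.D. Perlman, \emph{Lattice models for conditional independence in a multivariate normal
distribution}, Ann. Statist. \textbf{21} (1993), 1318--1358.

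\bibitem{CMSW}
P.~Caines, F.~Mohammadi, E.~S\'aenz-de-Cabez\'on, and H.~Wynn, \emph{Lattice conditional independence models and Hibi
ideals}, arXiv:2105.14558.

\bibitem{CW}
R.~Cairoli and J.B. Walsh, \emph{Stochastic integrals in the plane}, Acta Math. \textbf{134} (1975), 111--183.

\bibitem{CM}
C.T. Covington and J.W. Miller, \emph{Order invariance of the generalized Rosenblatt transform on standard Borel spaces},
arXiv:2610.38818.

\bibitem{ES}
M.~\'Emery and W.~Schachermayer, \emph{On Vershik's standardness criterion and Tsirelson's notion of cosiness},
S\'eminaire de Probabilit\'es XXXV, Lect. Notes Math., vol. 1755, Springer, 2001, pp. 265--305.

\bibitem{MS}
S.~Montgomery-Smith, \emph{Concrete representation of martingales}, Electron. J. Probab. \textbf{3} (1998), 1--15.

\bibitem{Ros}
M.~Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

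\bibitem{Rus}
L.~R\"uschendorf, \emph{On the distributional transform, Sklar's theorem, and the empirical copula process},
J. Statist. Plann. Inference \textbf{139} (2009), 3921--3927.

\bibitem{Rz}
M.~Rzeszut, \emph{Some remarks on Davis inequality for biparameter filtrations}, arXiv:2509.23351.

\bibitem{RT}
M.~Rzeszut and B.~Trojan, \emph{Concrete representation of atomic $(F_4)$ filtrations}, arXiv:2001.00196.

\bibitem{RT2}
M.~Rzeszut and B.~Trojan, \emph{A biparameter decomposition of Davis--Garsia type}, Studia Math. \textbf{269} (2023),
167--191.

\bibitem{Weisz}
F.~Weisz, \emph{Martingale Hardy spaces and their applications in Fourier analysis}, Lect. Notes Math., vol. 1568,
Springer, 1994.

\end{thebibliography}

\end{document}
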